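\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{H}P^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Om}{\widetilde{\Omega}^{spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{theorem}{THEOREM}
\newtheorem{claim}{CLAIM}

\begin{document}
\title{The Pontrjagin Dual of Spin Bordism\\ Beyond Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preview}

This paper gives cochain descriptions of the groups $\Hom(\Om_n(X),\R/\Z)$ for $n>4$. Brumfiel and Morgan treated $n=3$ in [1] and $n=4$ in [2]. They represented a character by a triple of cochains $(w,p,a)$ on $X$, gave the product of triples and the relations between them, and explained how a triple evaluates on a Spin manifold. Their four dimensional argument needed a computer, and they judged higher dimensions to be out of practical reach of their method.

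We extend their theorem to all $n\le 7$, and to $n=8$ for connected $X$, with one list of formulas that is uniform in $n$. The new feature is a fourth cochain $b$, of degree $n-4$, which is dual to the $K3$ surface. Its presence turns the last equation into a tertiary cohomology operation of order $24$. The evaluation on a Spin manifold is a single formula, with no cases and no Arf invariants. We also give, for every $n$, a finite recursion that produces a larger cochain model of the whole Pontrjagin dual, with its product and evaluation.

Both results rest on one tool. Polynomial operations on an integral cocycle have a basis indexed by labelled trees. A simple matching of these trees gives an operator $\cH$ that solves the equations $d\phi=\Phi$ met in building a Postnikov tower, and $\cH$ commutes with suspension.

We should say what `explicit' means here. All our cochains are given by finite formulas, but these would be very long if expanded into face evaluations. The last equation contains three constants $\alpha,\beta,\gamma$, independent of $n$ and $X$. Each is defined by a specified finite sum. We have not evaluated these sums numerically, and no proof needs their values. No step uses a computer.

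\subsection{Some Comments on Physics and Earlier Work}

For $X=B\Gamma$, characters of Spin bordism appear as partition functions of invertible fermionic phases with symmetry $\Gamma$. The cochains $(w,p)$ go back to Gu and Wen [3], and were related to Spin structures by Gaiotto and Kapustin [4]. The third layer $a$ was studied by Kapustin and Thorngren [5] and by Wang and Gu [6]. The three layer theory is called extended supercohomology. Recent accounts are [7, Appendix B] and the spectral sequence methods of [8]. Beginning with $n=5$ three layers no longer give all reduced characters. The missing layer is that of $p+ip$ superconductors, discussed in low dimensions in [6].

The closest precedent for our fourth layer is the oriented case. Saito, Tachikawa and Zhang [9] describe the two layer theory coming from $\Omega_0^{SO}$ and $\Omega_4^{SO}$, which is governed by the primary operation $P^1$. In dimension five they evaluate by integrating $(p_1y-y^3)/3$ over a bounding manifold. Our evaluation combines a term of this kind with the bounding manifold method of Kapustin described in [2, \S3.4].

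Cochain formulas for the Adem relations were found by Brumfiel, Medina-Mardones and Morgan [10]. These are what a secondary operation requires, and we need to go one order further. Our operator $\cH$ is an instance of Forman's discrete Morse theory [11]. Its critical cells are modelled on those of Fox and Neuwirth [12], and its grading by weight is Steenrod's splitting of symmetric products. Contractions of the chains of $K(\pi,m)$ go back to Eilenberg and MacLane, and were treated by discrete vector fields in [13]. It is also known that Postnikov towers of simply connected finite complexes are computable, see [14]. So the existence of some cochain model is not the issue. What we add is a construction of the equations, the product and the pairing.

\subsection{Organization of the Sections of the Paper}

After fixing notation, we state the two theorems in \S2. The operator $\cH$ is built in \S3 and is applied in \S4 to produce the basic equations. Products and relations are in \S5. In \S6 we define the evaluation and prove Theorem 1. The recursion for arbitrary $n$ is in \S7.

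\subsection{Terminology, Conventions, and Notations}

Spaces are pointed simplicial sets, and cochains are normalized and reduced. An unpointed space, such as a manifold with an ordered triangulation, is given a disjoint base point. Character groups are regarded as abstract groups. A factor $\frac1r$ in front of a cochain denotes the coefficient map to $\R/\Z$ taking $1$ to $1/r$. The {\em special lift} of a $\Z/2$ cochain is its integral lift with values $0$ and $1$.

We use Steenrod's $\cup_i$ products only mod $2$, where
$$d(f\cup_i g)=df\cup_i g+f\cup_i dg+f\cup_{i-1}g+g\cup_{i-1}f.$$
For $c$ of degree $j$, reduced mod $2$ if necessary, put $Sq^2c=c\cup_{j-2}c+c\cup_{j-1}dc$. Then $dSq^2c=Sq^2dc$.

The suspension $\Sigma X$ is the cone on $X$ with the cone vertex $\infty$ ordered last, modulo $X$ and the cone on the base point. The rule $(sc)(\sigma,\infty)=c(\sigma)$ is an isomorphism $C^*(X)\to C^{*+1}(\Sigma X)$ that commutes with $d$. Mod $2$ it satisfies $s(f\cup_ig)=sf\cup_{i+1}sg$, see [2, \S8.1]. An {\em operation} is a natural function of cochains that takes $0$ to $0$. It suffices to define one on standard simplices. A family of operations, one in each degree, is {\em stable} if it commutes with $s$. A stable family given in all large degrees extends uniquely to all degrees by $\theta=s^{-N}\theta s^N$. So {\em we need only define stable operations, and prove identities between them, in large degrees.}

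We use the following classical facts.
\begin{enumerate}
\item For $0\le j\le7$ the groups $\Omega_j^{spin}$ are $\Z,\Z/2,\Z/2,0,\Z,0,0,0$. The group $\Omega_4^{spin}$ is generated by $K3$, which has $p_1=-48$. See [15].
\item For $m\ge5$ the groups $\pi_{m+j}(S^m)$, $j=1,2,3$, are $\Z/2,\Z/2,\Z/24$. They are generated by $\eta,\eta^2,\nu$, and $\eta^3=12\nu$. Here $\eta$ is detected by $Sq^2$, and the mapping cone of $\nu$ is $\Sigma^{m-4}\HP$. See [16].
\item The stable cohomology operation $Sq^2Sq^2=Sq^3Sq^1$ is non-zero, but it vanishes on integral classes.
\item For $m\ge1$ the inclusion of the free commutative monoid $SP^\infty(S^m)$ into the free abelian group $\widetilde\Z[S^m]=K(\Z,m)$ is a weak equivalence. See [17].
\end{enumerate}

\subsection{Simplicial Models for Stable Postnikov Towers}

A {\em system} $E$ is a finite list of unknown cochains $c_i\in C^{n-j_i}(X;A_i)$ and equations
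$$dc_i=\kappa_i(c_1,\dots,c_{i-1}).$$
Here $\kappa_i$ is a stable operation, defined on solutions of the preceding equations, whose values are cocycles. We call $n$ the dimension. The solutions on the standard simplices form a simplicial set $E^n$, and solutions on $X$ are simplicial maps $X\to E^n$. As in [2, \S1.5], $E^n$ is a tower of principal Kan fibrations with Eilenberg-MacLane fibers.

By stability, $s$ identifies maps $X\to E^n$ with maps $\Sigma X\to E^{n+1}$. Thus the $E^n$ form an $\Omega$-spectrum, again written $E$. We put $E^n(X)=[X,E^n]$.

\section{Preview of the Dual of $n$-Dimensional Spin Bordism}

\subsection{Quadruples of Cochains}

Consider quadruples
$$\xi=(w,p,a,b)\in C^n(X;\R/\Z)\times C^{n-1}(X;\Z/2)\times C^{n-2}(X;\Z/2)\times C^{n-4}(X;\R)$$
for which $u=db$ has integer values. The {\em basic equations} are
\begin{equation}\label{basic}
da=Sq^2u,\qquad dp=Sq^2a+x(u),\qquad dw=k(p,a,u),
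\end{equation}
where $x$ and $k$ are given in (\ref{x}) and (\ref{k}). They form a system $G$ with unknowns $u,b,a,p,w$, in that order. The unknowns $u,a,p$ alone form a system $P$. For $n=4$ and $b=0$ the equations have the same form as those of [2].

\begin{theorem}
For every $n$, the solutions of (\ref{basic}), with the product (\ref{product}) and modulo the relations (\ref{relations}), form the abelian group $G^n(X)$. The formula
\begin{equation}\label{eval}
\langle\xi,M\rangle=\int_M(w-\ell\cup b)-\int_W\bigl(k(p,a,u)-\ell\cup u\bigr)
\end{equation}
defines a natural homomorphism $G^n(X)\to\Hom(\Om_n(X),\R/\Z)$ that commutes with suspension. It is an isomorphism whenever $\widetilde H_j(X;\Z)=0$ for all $j\le n-8$. In particular it is an isomorphism for all $X$ if $n\le7$, and for all connected $X$ if $n=8$.
\end{theorem}

In (\ref{eval}), $\xi$ has been pulled back to a closed Spin $n$-manifold $M$. The manifold $W$ is a Spin bordism from $M$ to some $M_0$, and $(p,a,u)$ is extended to a solution of $P$ on $W$ that vanishes on $M_0$. Finally $\ell$ is any real cocycle representing $p_1(W)/48$. Such a $W$ always exists if $n\ge8$. If $n<8$ and there is no such $W$, one first multiplies $M$ by a torus, as explained in \S6.2.

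The theorem also covers twisted Spin structures. If $V\to Y$ is a vector bundle of rank $r$, then $\Om_{n+r}(\mathrm{Th}\,V)$ is the bordism group of maps $f\colon M^n\to Y$ with a Spin structure on $TM\oplus f^*V$. The Thom space has no reduced homology below degree $r$. So for $n\le7$ the dual of this group is $G^{n+r}(\mathrm{Th}\,V)$.

\subsection{Arbitrary Dimensions}

Call a system {\em polynomial} if its last unknown is $w\in C^n(X;\R/\Z)$, all other unknowns are integral, and the $\kappa_i$ are given on each simplex by polynomials in the values of the unknowns on faces. The polynomials have rational coefficients and degrees bounded independently of $n$. They are integer valued except in the last equation.

Given $n$, fix $N\ge n+3$ and a finite simplicial set $T$ with an $(N+n+1)$-connected map to $MSpin(N)$. For example, a faithful representation of $Spin(N)$ gives a free action on an $(n+1)$-connected Stiefel manifold, and one can triangulate the Thom space of the $N$-plane bundle over the quotient.

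\begin{theorem}
The recursion of \S7.2 produces polynomial systems $J_0,J_1,\dots$. Each step is finite, and uses only $\cH$, the formulas of \S5 and integer linear algebra. For every $n\ge0$ and every $X$, formula (\ref{evalall}) is a natural isomorphism
$$J_n^{\,n+N}(X\wedge T)\simeq\Hom(\Om_n(X),\R/\Z).$$
\end{theorem}

This description is still local on $X$. It attaches finitely many integers and angles to each simplex, and each equation involves one simplex of $X$ and its faces. No bordism group or $k$-invariant has to be known in advance. But it is a recursion and not a closed list of formulas, and it is far less economical than Theorem 1.

\section{Polynomial Operations on Integral Cocycles}

\subsection{Words}

Fix $m\ge2$. A {\em row} is a sequence $t=(t_1<\dots<t_m)$ in $\{1,\dots,q\}$. A {\em word} $\omega$ of length $q$ is a finite non-empty multiset of rows in which each of $1,\dots,q$ occurs. Its {\em weight} is the number of rows and its {\em degree} is $q-m$. For $0<j<q$ the face $\partial_j\omega$ is zero if some row contains both $j$ and $j+1$. Otherwise it is obtained by subtracting $1$ from all entries greater than $j$. Put
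$$\partial\omega=\sum_{j=1}^{q-1}(-1)^{q-j}\partial_j\omega.$$
Functions $\phi$ from words to an abelian group form a cochain complex, with $d\phi=\phi\circ\partial$.

Number the edges $(q-j,q-j+1)$ of $\Delta^q$ by $j=1,\dots,q$. A row $t$ names the surjection $\Delta^q\to\Delta^m$ that collapses those numbered edges not listed in $t$. So rows are the $q$-simplices of $S^m=\Delta^m/\partial\Delta^m$ other than the base point, and words are the non-degenerate simplices of the spaces $(S^m)^{\wedge r}/\Sigma_r$, $r\geq 1$. The face $\partial_j$ deletes the vertex $q-j$, and the two outer faces are the base point.

Under $K(\Z,m)=\widetilde\Z[S^m]$, a cocycle $u\in Z^m(\Delta^q;\Z)$ has one coordinate for each row, namely
$$u_t=\sum_{\delta\in\{0,1\}^m}(-1)^{\delta_1+\dots+\delta_m}\,u(0,\ q+1-t_m-\delta_m,\ \dots,\ q+1-t_1-\delta_1).$$
A function $\phi$ supported in bounded weight defines the operation
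\begin{equation}\label{newton}
\phi(u)(0,1,\dots,q)=\sum_{\omega\text{ of length }q}\phi(\omega)\prod_t\binom{u_t}{\omega(t)},
\end{equation}
where $\omega(t)$ is the multiplicity of $t$ in $\omega$. The product of binomial coefficients is a coefficient of the series $\prod_t(1+X_t)^{u_t}$. This series is natural for simplicial operators if the variable of the base point is set to $0$. Hence (\ref{newton}) commutes with $d$.

By Newton interpolation, every operation that is a linear combination of integer valued polynomials of degree at most $r$ in $u$ has a unique expansion (\ref{newton}), with weights at most $r$. Only words occur because the operation vanishes on degenerate simplices. We identify such {\em polynomial operations} with their coefficient functions.

If all $u_t\ge0$, then (\ref{newton}) is a finite sum for every $\phi$. In this way the complex of all functions on words is the cochain complex of $SP^\infty(S^m)$. By Fact 4 it computes the cohomology of $K(\Z,m)$.

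Suspension replaces each row $t$ by $(1,t_1+1,\dots,t_m+1)$. A family of polynomial operations is stable exactly when $\phi(s\omega)=\phi(\omega)$.

\subsection{A Matching of Words}

We attach a planar rooted tree to a word. For $1\le i<m$ its vertices at height $i$ are the distinct initial segments of length $i$ of the rows. Its leaves, at height $m$, are the rows, counted with multiplicity. Label each vertex by its last entry, and order siblings by their labels. The root is unlabelled and is not counted as a vertex.

A word is then the same thing as such a tree with a labelling onto $\{1,\dots,q\}$ that obeys the following rule. Labels increase strictly from parent to child and from left to right among siblings, except that sibling leaves may have equal labels. A non-zero face of a word either has the same planar tree, or identifies some initial segments and so has fewer vertices.

We define the {\em pivot} of a word in two cases.
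\begin{itemize}
\item[(A)] Some vertex at height $m-1$ has several children. The pivot is the last child of the leftmost such vertex.
\item[(B)] Otherwise, list the vertices $V_1,V_2,\dots$ in depth first order, parents before children and left before right. The pivot is the first $V_i$ that is not the unique vertex with label $i$. If there is none, the word is {\em critical}.
\end{itemize}
A word with a pivot is {\em lower} if the pivot shares its label with another vertex, and {\em upper} if it does not.

Let $\omega$ be lower, with pivot labelled $j$. Form $\omega^+$ by adding $1$ to the label of the pivot and to all labels greater than $j$. This is an upper word with the same tree and pivot, and $\partial_j\omega^+=\omega$.

Every upper word arises once in this way. Indeed, suppose its pivot has label $j+1$. In case (A) the left sibling of the pivot has label at most $j$, so the parent has label less than $j$. In case (B) we have $i\le j$, and the parent and left sibling of $V_i$, if present, have labels less than $i$. In both cases $\partial_j$ gives a lower word with the same tree and pivot.

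Give a lower word the {\em rank} $(N,i,-j)$. Here $N$ is the number of vertices, $i$ is the position of the pivot in depth first order, and $j$ is its label. Order ranks lexicographically.

\begin{claim}
If $l\ne j$ and $\partial_l\omega^+$ is a lower word, then it has smaller rank than $\omega$.
\end{claim}

\begin{proof}
We may assume the tree is unchanged, since otherwise $N$ drops. If $l=j+1$, the pivot is unchanged and has label $j+1$. In case (B) with $l<i$, the new pivot is $V_l$. In every remaining case the pivot is unchanged and still has a label to itself, so the face is upper.
\end{proof}

\subsection{The Operator $\cH$ and the Small Complex}

Given a function $\phi$ on words of length $q$, define $\cH\phi$ on words of length $q-1$ as follows. It is zero on upper and critical words. On a lower word with pivot labelled $j$,
\begin{equation}\label{H}
(\cH\phi)(\omega)=(-1)^{q-j}\phi(\omega^+)-\sum_{l\ne j}(-1)^{l-j}(\cH\phi)(\partial_l\omega^+).
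\end{equation}
There are finitely many words of a given length and weight, so the substitution terminates by Claim 1. Thus {\em $\cH\phi$ is the unique function that vanishes on upper and critical words and whose coboundary agrees with $\phi$ on upper words.}

The operator $\cH$ is defined over $\Z$ and preserves weight. Suspension adds a vertex labelled $1$ at the foot of the tree and preserves the pivot. So $\cH$ takes stable polynomial operations to stable polynomial operations.

A critical word is determined by its tree. We write it $e_{g_1\cdots g_r}$, where $g_i$ counts the vertices on the path to leaf $i+1$ that are not on the path to leaf $i$. Here $2\le g_i\le m$, the weight is $r+1$, and the degree is $\sum g_i$. For large $m$ there is one critical word of degree $0$, and those of degrees $1$ to $5$ are
$$e_2;\qquad e_3;\qquad e_4,\ e_{22};\qquad e_5,\ e_{23},\ e_{32}.$$

Let $\delta_e$ be the indicator function of a critical word $e$, and put $\eps_e=\delta_e-\cH d\delta_e$. This is a stable integral polynomial operation, written $\eps_2,\eps_{22}$, and so on. In degree $0$ it is the identity operation. Let $\cM$ be the span of the $\eps_e$, with any given coefficient group.

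Finally, let $\bar e$ be the sum of all words with the same tree as $e$ and with distinct labels. Each is given the sign of the permutation that relates its labelling to that of $e$.

\begin{claim}
Every cocycle $\phi$ satisfies
\begin{equation}\label{decomp}
\phi=d\cH\phi+\sum_e\phi(\bar e)\,\eps_e.
\end{equation}
The span $\cM$ is a subcomplex, and $\cM\to C^*(K(\Z,m))$ is a cohomology isomorphism. Also
\begin{equation}\label{small}
d\eps_2=-2\eps_3,\quad d\eps_3=0,\quad d\eps_4=-2\eps_5,\quad d\eps_{22}=-3(\eps_{23}+\eps_{32}),
\end{equation}
and for large $m$ every cocycle of degree $5$ has $\phi(\bar e_{23})=\phi(\bar e_{32})$.
\end{claim}

\begin{proof}
Both $\eps_e$ and $d\eps_e$ vanish on upper words. Conversely, if $\psi$ and $d\psi$ vanish on upper words, then $\psi=\sum\psi(e)\eps_e$, because the difference has the property that characterizes $\cH0$. So $\cM$ consists of all such $\psi$, and is a subcomplex.

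If $d\psi\in\cM$, then $\psi-d\cH\psi$ lies in $\cM$ and has the same coboundary as $\psi$. This proves that the inclusion of $\cM$ in the complex of all functions on words is both surjective and injective on cohomology. By \S3.1 the same holds for $K(\Z,m)$.

A word with distinct labels is upper or critical. Consider a face $\partial_j$ of a term of $\bar e$. If the vertices labelled $j$ and $j+1$ are parent and child, it is zero. If they are siblings, they are merged and the labels remain distinct. Otherwise it cancels the same face of the term in which $j$ and $j+1$ are exchanged. So $\partial\bar e$ involves only upper and critical words. Hence
$$(\phi-d\cH\phi)(e)=(\phi-d\cH\phi)(\bar e)=\phi(\bar e),$$
which gives (\ref{decomp}). In the same way $(d\eps_e)(e')=\eps_e(\partial\bar e')$ is the coefficient of $e$ in $\partial\bar e'$.

It remains to compute these coefficients. We list vertices in the order of their labels, and omit the trunk below the first branching. Let $U,V$ be the two siblings at that branching. In each case below only the merging of $U$ and $V$ can give a critical word.

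The word $e_g$, $g\ge3$, reads $U\mathsf xV\mathsf y$, where $\mathsf x,\mathsf y$ are paths with $g-1$ vertices. The terms with face $e_{g-1}$ are $UV\mathsf{xy}$ and $UV\mathsf{yx}$, with signs $(-1)^{g-1}$ and $+1$. The face has sign $(-1)^{2g-1}$. So the coefficient is $-2$ for odd $g$ and $0$ for even $g$.

The words $e_{23}$ and $e_{32}$ read $U\mathsf{xy}V\mathsf z$ and $U\mathsf xV\mathsf{yz}$, with paths of two vertices. In each case three terms have face $e_{22}$, namely $UV$ followed by a shuffle of the paths over $U$ with those over $V$. These permutations are even and the face has sign $(-1)^7$. This completes (\ref{small}).

The word $e_{24}$ reads $U\mathsf aV\mathsf b$, where the subtrees $\mathsf a,\mathsf b$ have five and three vertices. The term $UV\mathsf{ab}$ is odd and has face $e_{23}$. The term $UV\mathsf{ba}$ is even and has face $e_{32}$. So $d\eps_{23}$ and $d\eps_{32}$ take the values $1$ and $-1$ on $e_{24}$. Applying $d$ to (\ref{decomp}) now gives the last assertion.
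\end{proof}

By (\ref{small}), the stable operations of degree $4$ from integral to $\Z/3$ cohomology are the multiples of $\eps_{22}$. For $m=2$ the cube $u(012)u(234)u(456)$ is the indicator function of $e_{22}$. It is a cocycle, so it equals $\eps_{22}$. Therefore $\eps_{22}$ mod $3$ represents the Steenrod power $P^1$.

\section{The Basic Equations}

\subsection{Extending Operations from Cocycles to Cochains}

Let $c$ be a cochain on $\Delta^q$. Adjoin a new {\em first} vertex $-1$, extend $c$ by zero, and let $\hat c$ be the coboundary of the extension. Then $\hat c(-1,\sigma)=c(\sigma)$, and $\hat c$ restricts to $dc$ on $\Delta^q$. For an operation $\theta$ on cocycles, put
$$\theta^\flat(c)(\sigma)=\theta(\hat c)(-1,\sigma).$$
The boundary formula for the simplex $(-1,\sigma)$ gives
\begin{equation}\label{flat}
d\bigl(\theta^\flat(c)\bigr)=\theta(dc)-(d\theta)^\flat(c).
\end{equation}
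Suspension adds a last vertex, so it commutes with $c\mapsto\hat c$. Hence $\theta^\flat$ is stable if $\theta$ is.

A cocycle on the cone is determined by its values on the simplices $(-1,\sigma)$. So $(\theta\theta')^\flat=\theta^\flat\theta'^\flat$ when $\theta'$ takes cocycles to cocycles. Also $(Sq^2)^\flat$ is the cochain operation $Sq^2$ of \S1.4. To see this for $c$ of degree $j$, split Steenrod's sum for $(\hat c\cup_{j-1}\hat c)(-1,\sigma)$ according to whether $-1$ lies in both faces or only in the first. The two parts are $c\cup_{j-2}c$ and $c\cup_{j-1}dc$.

\subsection{The Classes $x(u)$ and $y(a)$}

Let $u$ be an integral cocycle of degree $m=n-3$. The operation $Sq^2Sq^2u$ is polynomial of weight at most $4$. Define the $\Z/2$ valued operation
\begin{equation}\label{x}
x=\cH(Sq^2Sq^2).
\end{equation}
By Fact 3 and Claim 2, the difference $Sq^2Sq^2-dx$ is a coboundary in $\cM$. Since $d\eps_3=0$, it vanishes. Thus $dx(u)=Sq^2Sq^2u$. In particular $Sq^2a+x(u)$ is a cocycle when $da=Sq^2u$, so the system $P$ is now defined.

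For the rest of this subsection $a$ is a $\Z/2$ {\em cocycle}, $A$ is its special lift, and $A'=dA/2$. Put $x'(u)=x(2u)$, which is a cocycle operation of degree $3$. By (\ref{flat}),
$$d\bigl(x^\flat(A)\bigr)=x'(A')+Sq^2Sq^2a.$$
By (\ref{decomp}), $x'-d\cH x'$ is $0$ or $\eps_3$. If it were $0$, the last display would make $Sq^2Sq^2a$ a coboundary for every $a$, contrary to Fact 3. So it is $\eps_3$. Define
\begin{equation}\label{y}
y(a)=\tfrac12x^\flat(A)+\tfrac12(\cH x')(A')+\tfrac14\eps_2(A').
\end{equation}
Using $d\eps_2=-2\eps_3$, we obtain $dy(a)=\frac12Sq^2Sq^2a$.

\subsection{The Tertiary Cocycle}

Now let $(p,a,u)$ be any solution of $P$. Put $f=Sq^2a$ and $g=x(u)$. These have degree $m+3$, with $df=dg$ and $dp=f+g$. The $\cup_i$ coboundary formula gives
$$dSq^2p=(f+g)\cup_{m+1}(f+g)=Sq^2f+d(f\cup_{m+2}g)+g\cup_{m+1}g+dg\cup_{m+2}g.$$
By (\ref{flat}) we also have $d(y^\flat(a))=y(Sq^2u)-\frac12Sq^2f$. Therefore
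\begin{equation}\label{almost}
d\Bigl(\tfrac12Sq^2p+\tfrac12Sq^2a\cup_{m+2}x(u)+y^\flat(a)\Bigr)=\Phi(u),
\end{equation}
where
$$\Phi(u)=y(Sq^2u)+\tfrac12\,x(u)\cup_{m+1}x(u)+\tfrac12\,dx(u)\cup_{m+2}x(u).$$
The operation $\Phi$ is stable, has degree $5$, and takes values in $\frac14\Z/\Z$. It is a cocycle by (\ref{almost}), since on a simplex every $u$ is part of a solution of $P$.

We check that $\Phi$ is polynomial. Only the first term is in question, because it involves a special lift. The functions $\binom zr$ mod $2$ for $r\le4$, and $\binom z2$ mod $4$, depend only on $z$ mod $8$. So (\ref{y}) is unchanged if $A$ is replaced by a cochain congruent to it mod $16$. Each value of $Sq^2u$ is the reduction of an integral quadratic polynomial $Q$ in $u$, and its special lift is congruent to $Q^4$ mod $16$. Substituting these, we find that $\Phi$ has weight at most $32$.

Write $\Phi(\bar e_5)=r/4$ with $0\le r\le3$, and put
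$$\alpha=-r/8,\qquad\beta=\Phi(\bar e_{23}),\qquad z=\cH\Phi+\alpha\eps_4+\beta\eps_{22}.$$
Since $-3\beta=\beta$, Claim 2 gives $dz=\Phi$. Thus
\begin{equation}\label{k0}
k_0(p,a,u)=\tfrac12Sq^2p+\tfrac12Sq^2a\cup_{m+2}x(u)+y^\flat(a)-z(u)
\end{equation}
is a stable cocycle of degree $n+1$ on $P^n$, with values in $\frac18\Z/\Z$.

\subsection{Normalization on the Quaternionic Plane}

Take any ordered triangulation of $\HP$, and an integral cocycle $u$ representing the generator $p_1/2$ of $H^4$. Orient $\HP$ so that $\int u^2=1$. Since there is no cohomology in degrees $5,6,7$, the cocycle $u$ is part of a solution $(p,a,u)$ of $P$, which is unique up to homotopy. Define
\begin{equation}\label{k}
\gamma=8\int_{\HP}k_0(p,a,u)\in\Z/8,\qquad k=3\gamma\,k_0+\tfrac13\eps_{22}(u).
\end{equation}
This completes the definition of the basic equations.

The homotopy groups can be read from the towers. For large $n$, those of $P^n$ are $\Z,\Z/2,\Z/2$ in degrees $m,m+1,m+2$. Those of $G^n$ are $\R/\Z,\Z/2,\Z/2,\R/\Z$ in degrees $n-4,n-2,n-1,n$. On a sphere $\Delta^i/\partial\Delta^i$ they are given by the value of $b$ mod $\Z$ and by the values of $a,p,w$.

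\begin{claim}
Let $m\ge5$.
\begin{enumerate}
\item[(i)] Composition with $\eta$ is non-zero on $\pi_m$ and $\pi_{m+1}$ of $P^n$, and on $\pi_{n-2}$ and $\pi_{n-1}$ of $G^n$.
\item[(ii)] The suspended solution $\Sigma^{m-4}\HP\to P^n$ is an $(m+4)$-connected map.
\item[(iii)] The constant $\gamma$ is odd, and $\int_{\HP}k=1/24$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Otherwise the generator in question, of degree $i$, extends to a solution on $S^i\cup_\eta e^{i+2}$. Choose a simplicial model of this space that is trivial below dimension $i$. All unknowns of degree less than $i$ then vanish. The next equation says that $Sq^2$ of the generator of $H^i$ is a coboundary, or in the last case that $\frac12Sq^2$ of it is. Both statements are false.

(ii) Write $C=\Sigma^{m-4}\HP=S^m\cup_\nu e^{m+4}$. By (i) and Fact 2, the map is an isomorphism on $\pi_i$ for $i\le m+2$. Moreover $\pi_{m+3}(C)=0$, and $P^n$ has no homotopy above degree $m+2$.

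(iii) Let $Y=S^{m+2}\cup_\eta e^{m+4}$, and consider the solution $(p,0,0)$ with $p$ the generator. Then $k_0=\frac12Sq^2p$ has value $1/2$ on the top homology class. By (ii) the map $Y\to P^n$ lifts up to homotopy to a cellular map $Y\to C$, which is $\eta^2$ on $S^{m+2}$. If it has degree $\delta$ on the top cells, then $\pm\delta\nu=\eta^3=12\nu$. So $\delta\equiv12$ mod $24$, and $1/2=\delta\gamma/8=\gamma/2$. Hence $\gamma$ is odd and $\gamma^2=1$ in $\Z/8$.

The class $u$ pulls back to the square of the generator of $H^2(\mathbb CP^5)$, so $P^1u=2u^2$. Therefore $\int_{\HP}k=3/8+2/3=1/24$ in $\R/\Z$.
\end{proof}

\section{Products and Relations}

The constructions of this section apply to any system $E$, and they preserve the class of polynomial formulas.

\subsection{The Product of Solutions}

Let $F[0,\dots,t]=\sum_i[0,\dots,i]\times[i,\dots,t]$ be the Alexander-Whitney diagonal, with each product triangulated by signed shuffles. Writing $*$ for concatenation of vertex lists, define a $(q+1)$-chain in $\Delta^q\times\Delta^q$ by
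$$h_q=\sum_{t=0}^q(-1)^tF[0,\dots,t]*\bigl((t,t),(t+1,t+1),\dots,(q,q)\bigr).$$
This is the standard join homotopy, compare [10]. The cancellation in the usual prism formula shows that $\partial h+h\partial$ is the diagonal minus $F$.

For solutions $\xi=(c_i)$ and $\xi'=(c_i')$, define the coordinates of $\xi\xi'$ successively, for large $n$, by
\begin{equation}\label{product}
\begin{gathered}
(\xi\xi')_i=c_i+c_i'+\mu_i,\qquad
\mu_i(0,\dots,q)=\int_{h_q}\theta_i(pr_1^*\xi,\,pr_2^*\xi'),\\
\theta_i(\xi,\xi')=\kappa_i(\xi\xi')-\kappa_i(\xi)-\kappa_i(\xi').
\end{gathered}
\end{equation}
Note that $\theta_i$ involves only coordinates before the $i$th. For the system $G$, the coordinates $u$ and $b$ simply add.

\begin{claim}
The product of solutions is a solution. The product is stable, has $0$ as a two sided unit, and induces the addition of the abelian group $E^n(X)$.
\end{claim}

\begin{proof}
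By induction on $i$, the operation $\theta_i$ is a stable cocycle that vanishes if $\xi$ or $\xi'$ does. So $\mu_i$ also vanishes in that case. Let $\rho$ be the least degree of an unknown. Every solution vanishes on simplices of dimension less than $\rho$. Hence $\theta_i(pr_1^*\xi,pr_2^*\xi')$ vanishes on $F[0,\dots,q+1]$ if $q+1<2\rho$, which holds for large $n$. The homotopy formula gives $d\mu_i=\theta_i$, and this is the $i$th equation for $\xi\xi'$.

Now evaluate $\mu_i(s\xi,s\xi')$ on $\Delta^{q+1}$. The terms of $h_{q+1}$ with $t\le q$ are those of $h_q$ followed by the vertex $(q+1,q+1)$. They contribute $\mu_i(\xi,\xi')(0,\dots,q)$. A term with $t=q+1$ projects to faces of dimensions at most $l+1$ and $q+1-l$, for some $l$. One of these is less than $\rho+1$, so the term contributes zero. This proves stability.

Finally, a product with unit on $E^{n+1}$ induces on $[\Sigma X,E^{n+1}]$ the usual addition, by the Eckmann-Hilton argument.
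\end{proof}

\subsection{Relations Between Solutions}

Let $f=(f_i)$ be arbitrary cochains, with $f_i\in C^{n-1-j_i}(X;A_i)$. There is exactly one solution $\hat f$ on the reduced cone of $X$, with cone vertex $-1$, such that $\hat f_i(-1,\sigma)=f_i(\sigma)$. Indeed, the $i$th equation on the cone simplices says that the restriction of $\hat f_i$ to $X$ is
\begin{equation}\label{relations}
(Df)_i=df_i+\kappa_i^\flat(f),\qquad\kappa_i^\flat(f)(\sigma)=\kappa_i(\hat f_1,\dots,\hat f_{i-1})(-1,\sigma).
\end{equation}
The equation on $X$ then follows because $\kappa_i$ is a cocycle on the cone. Thus the null-homotopic solutions are exactly the $Df$. As in \S4.1, $D$ is stable.

The triangular form of (\ref{product}) shows that for any solutions $\xi,\xi'$ there is a unique solution $\zeta$ with $\xi'=\xi\zeta$. By Claim 4, $\xi$ and $\xi'$ are homotopic if and only if $\zeta$ is null-homotopic. So $E^n(X)$ is the set of solutions modulo $\xi\equiv\xi\cdot Df$. This proves the first assertion of Theorem 1.

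\section{The Evaluation $G^n(X)\to\Hom(\Om_n(X),\R/\Z)$}

\subsection{The Spin Bordism of $P^n$}

Since $P^n$ and $G^n$ are Kan complexes, a map into either from a triangulated manifold can be made simplicial, relative to any subcomplex where it already is.

Let $\tau$ be a cocycle on a triangulated circle that is $1$ on one positively oriented edge and $0$ on the others. The corresponding collapse $M\times S^1\to\Sigma(M_+)$ pulls $sc$ back to $c\times\tau$. It realizes the suspension isomorphism in bordism, and
\begin{equation}\label{circle}
\int_{M\times S^1}c\times\tau=\int_Mc,\qquad\ell\cup(c\times\tau)=(\ell\cup c)\times\tau.
\end{equation}

\begin{claim}
Let $n\ge8$. Then $\Om_n(P^n)=0$. If $Y$ is a compact Spin $(n+1)$-manifold and $(p,a,u)$ is a solution on $Y$ that vanishes on $\partial Y$, then
$$\int_Yk(p,a,u)=\int_Y\frac{p_1}{48}\cup u\quad\text{in }\R/\Z.$$
\end{claim}

\begin{proof}
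By Claim 3(ii), the map $\Om_i(C)\to\Om_i(P^n)$ is onto for $i\le m+4=n+1$. The complex $C$ has cells in dimensions $m$ and $m+4$. By Fact 1, $\Om_n(C)=0$, and $\Om_{n+1}(C)$ is generated by $K3\times S^m$ and $\HP\times(S^1)^{m-4}$.

Both sides of the asserted equation are homomorphisms on $\Om_{n+1}(P^n)$, so we check these two generators. On the first, the solution is pulled back from $S^m$, and the two sides are $0$ and $-1$. On the second both are $1/24$, by (\ref{circle}), Claim 3(iii) and $p_1(\HP)=2u$.
\end{proof}

\subsection{The Evaluation is Well-Defined}

Let $\xi$ be a solution of $G$ on a closed Spin manifold $M^n$, and suppose first that $n\ge8$. By Claim 5 there is a bordism $W$ as required in (\ref{eval}).

Changing $\ell$ by a coboundary $dg$ adds $\int_Mg\cup u$ to both $\int_M\ell\cup b$ and $\int_W\ell\cup u$, by Stokes' Theorem. So the choice of $\ell$ does not matter. Given two choices of $W$, glue them along $M$ and choose $\ell$ on the union $Y$. The two values differ by $\int_Y(k-\ell\cup u)$, which is zero by Claim 5.

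If all of $\xi$ extends over a bordism from $M$ to $M'$, then on that bordism $d(w-\ell\cup b)=k-\ell\cup u$. Attaching it to a manifold $W'$ chosen for $M'$ shows that $\langle\xi,M\rangle=\langle\xi,M'\rangle$. The formula is additive for disjoint unions and vanishes for $\xi=0$. So it defines a homomorphism $\Om_n(G^n)\to\R/\Z$, and hence a natural map
$$ev\colon G^n(X)\to\Hom(\Om_n(X),\R/\Z).$$

By (\ref{circle}), the value of (\ref{eval}) is unchanged when $M,W,\xi$ are replaced by $M\times S^1$, $W\times S^1$ and the pullback of $s\xi$. Thus $ev$ commutes with suspension. For $n<8$ we define $ev$ by evaluating $s^{8-n}\xi$ on $M\times(S^1)^{8-n}$. The same remark shows that (\ref{eval}) holds on $M$ itself whenever a suitable $W$ exists.

It follows that $ev$ is additive in $\xi$. For we may replace $X$ by $\Sigma X$, and then addition in both functors is induced by the pinch map $\Sigma X\to\Sigma X\vee\Sigma X$.

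\subsection{The Evaluation is an Isomorphism}

We have shown that $ev$ is a stable transformation of cohomology theories. We examine it on the spheres $S^i$, for $n$ large and $i>n-8$. By Fact 1 both groups vanish unless $i$ is $n$, $n-1$, $n-2$ or $n-4$.

For $i=n$, a solution $(w,0,0,0)$ evaluates on $S^n$ as $\int w$. So $ev$ is an isomorphism.

For $i=n-1$ and $i=n-2$ both groups are $\Z/2$. By Claim 3(i), the generator of $G^n(S^i)$ pulls back under $\eta$ or $\eta^2$ to a non-zero element of $G^n(S^n)$. By naturality its evaluation is non-zero.

For $i=n-4$, take the solution $(0,0,0,b)$ with $\int b=t$. The bordism group is generated by $M=K3\times S^{n-4}$. Since $p,a,u$ vanish, we may take $W=M\times I$. The value is $-\int_M\ell\cup b=t$. So $ev$ is again an isomorphism.

Represent $ev$ by a map of spectra. The homotopy groups of $G$ vanish below degree $-4$, so the cofiber has homotopy only in degrees at most $-8$. The cohomology of $X$ with coefficients in this cofiber vanishes in degrees $n-1$ and $n$ if $\widetilde H^j(X;A)=0$ for all $A$ and all $j\le n-8$. That follows from the hypothesis of Theorem 1 by universal coefficients. The proof of Theorem 1 is complete.

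\section{The Dual of Spin Bordism in Every Dimension}

\subsection{Normal Solutions and Adjoining Unknowns}

Let $E$ be a polynomial system, and let $j\geq1$. We look for solutions $\Theta(u)$ of $E$ in dimension $n$ that are stable polynomial operations on an integral cocycle $u$ of degree $n-j$. Suppose the coordinates before the $i$th have been found. Then $\phi_i=\kappa_i(\Theta_1,\dots,\Theta_{i-1})$ is a stable polynomial cocycle. By (\ref{decomp}), the operation
\begin{equation}\label{normal}
\Theta_i=\cH\phi_i+\psi_i,\qquad\psi_i\in\cM,
\end{equation}
solves the $i$th equation exactly when $d\psi_i=\sum_e\phi_i(\bar e)\eps_e$.

This is a finite set of linear equations with an integer matrix, and it is independent of $n$ for large $n$. Use Smith normal form to choose one solution $\psi_i$ in each class modulo $d\cM$, if there are any. In the last coordinate choose the coefficients in $\mathbb Q/\Z$. We call the resulting $\Theta$ {\em normal solutions} of degree $j$.

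The stable cohomology of $K(\Z,m)$ is finite in each positive degree, with coefficients $\Z$ or $\R/\Z$. So there are finitely many choices for $\psi_i$, except when $c_i$ has the same degree as $u$. In that case $\psi_i$ is an integer multiple of $u$.

\begin{claim}
Every map of spectra $\Sigma^{-j}H\Z\to E$ is homotopic to one given by a normal solution.
\end{claim}

\begin{proof}
Since $E$ has finitely many homotopy groups, such maps are classified by solutions $\xi$ on $K(\Z,n-j)$, for one large $n$. Suppose that the coordinates of $\xi$ before the $i$th are normal. Then $\xi_i-\cH\phi_i$ has its coboundary in $\cM$. By Claim 2 it differs by a coboundary from one of the chosen $\psi_i$. Removing this coboundary is a homotopy of the first $i$ coordinates that fixes the earlier ones. It lifts to a homotopy of $\xi$, and we continue by induction.
\end{proof}

Next let $\Theta^1,\dots,\Theta^r$ be normal solutions of degree $j+1$. To {\em adjoin} them to $E$, introduce integral cocycles $u_1,\dots,u_r$ of degree $n-j$, followed by cochains $f_i\in C^{n-j_i}(X;A_i)$. Impose
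$$Df=\Theta^1(u_1)\cdots\Theta^r(u_r).$$
The right side is the product (\ref{product}) in dimension $n+1$, bracketed from the left. By (\ref{relations}) these equations form a polynomial system $E'$. A tuple $f$ is a null-homotopy of $Df$, so $E'$ is a homotopy fiber. Thus there is a cofiber sequence
\begin{equation}\label{cofiber}
E\to E'\to\Sigma^{-j}H\Z^r\xrightarrow{(\Theta^1,\dots,\Theta^r)}\Sigma E.
\end{equation}

\subsection{The Recursion}

The system $J_0$ has the single unknown $w$ and the equation $dw=0$. For $j\ge1$ we obtain $J_j$ from $J_{j-1}$ in three steps.
\begin{enumerate}
\item List all normal solutions $\Theta^1,\dots,\Theta^r$ of $J_{j-1}$ of degree $j+1$. Adjoin them, to get a system $J'$ with new unknowns $u_1,\dots,u_r$.
\item A normal solution of $J'$ of degree $j$ begins $(\lambda_1u,\dots,\lambda_ru)$. Call $\lambda\in\Z^r$ its leading vector. List those with $\lambda\in\{0,\dots,r\}^r$.
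\item Select members of this list whose leading vectors form a basis of the lattice that all the listed leading vectors span. Adjoin them to $J'$, to get $J_j$.
\end{enumerate}
The unknowns of $J_{j-1}$ have degrees greater than $n-j$, so both lists are finite. We will see in a moment that the selection in Step 3 is possible.

Let $I$ be the Brown-Comenetz spectrum [18], taken with coefficients $\R/\Z$. It is characterized by $[Y,I]=\Hom(\pi_0Y,\R/\Z)$ for all spectra $Y$. In particular $\pi_iI=0$ for $i>0$, and
\begin{equation}\label{vanish}
[\Sigma^{-i}H\Z,I]=0\quad\text{for }i\ne0.
\end{equation}
The recursion enforces (\ref{vanish}) one degree at a time.

\begin{claim}
The spectrum $J_j$ has homotopy only in degrees $-j,\dots,0$, and the unknown $w$ identifies $\pi_0J_j$ with $\R/\Z$. The resulting map $J_j\to I$ is an isomorphism on $\pi_i$ for $i\ge-j$.
\end{claim}

\begin{proof}
This is clear for $j=0$. Assume it for $J=J_{j-1}$. The cofiber $I/J$ has no homotopy above degree $-j$. Together with (\ref{vanish}) this gives isomorphisms
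$$\pi_{-j}I\simeq\pi_{-j}(I/J)\simeq[\Sigma^{-j}H\Z,I/J]\simeq[\Sigma^{-j}H\Z,\Sigma J].$$
By Claim 6, the list in Step 1 represents every element of this group. So its order is at most $r$.

By (\ref{cofiber}), $J'$ has the homotopy groups of $J$ together with $\pi_{-j}J'=\Z^r$. The map to $I$ extends to $J'$, since $\pi_0$ is unchanged. Compare the cofiber sequences of $J\to J'$ and $J\to I$. Under the isomorphisms above, $\Z^r\to\pi_{-j}I$ sends the basis vectors to the classes $\pm\Theta^l$. So it is onto, and its kernel $\Lambda$ has index at most $r$.

We show that $\Lambda$ is exactly the set of all leading vectors. A map $\Sigma^{-j}H\Z\to J'$ becomes null in $I$ by (\ref{vanish}), so its leading vector lies in $\Lambda$. Conversely, $I/J'$ has no homotopy above degree $1-j$, and the boundary map identifies $\pi_{1-j}(I/J')$ with $\Lambda$. So every $\lambda\in\Lambda$ is the leading vector of a composite $\Sigma^{-j}H\Z\to\Sigma^{-1}(I/J')\to J'$. By Claim 6 it is the leading vector of a normal solution.

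The Hermite basis of $\Lambda$ has its entries between $0$ and the index. It therefore occurs in Step 2, and Step 3 is possible. That step gives a cofiber sequence
$$J'\to J_j\to\Sigma^{1-j}H\Lambda\to\Sigma J',$$
whose last map is the inclusion $\Lambda\subset\Z^r$ on homotopy. So $\pi_{-j}J_j=\Z^r/\Lambda\simeq\pi_{-j}I$, and the other homotopy groups are unchanged.
\end{proof}

\subsection{The Evaluation}

By the Pontrjagin-Thom construction and the Freudenthal theorem,
$$\Om_n(X)\simeq\pi_{n+N}(X\wedge T)\simeq\pi^s_{n+N}(X\wedge T).$$
The space $X\wedge T$ is $(N-1)$-connected, and by Claim 7 the cofiber $I/J_n$ has no homotopy above degree $-n-1$. Hence
$$J_n^{\,n+N}(X\wedge T)\simeq I^{n+N}(X\wedge T)=\Hom(\Om_n(X),\R/\Z).$$
This isomorphism pulls a solution back to a sphere and takes its class in $\pi_0J_n=\R/\Z$. We finish by writing that class as an integral.

Represent a bordism class by a simplicial map $g\colon\partial B\to X\wedge T$, where $B$ is a triangulated ball of dimension $n+N+1$. Let $Q$ be the system formed by the integral unknowns of $J_n$, and let $dw=\kappa$ be the last equation. The fibration $H\R/\Z\to J_n\to Q$ and Claim 7 give $\pi_0Q=\pi_1Q=0$. Since $\pi_0Q=0$, the integral coordinates of $g^*\xi$ extend to a solution of $Q$ on $B$. Put
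\begin{equation}\label{evalall}
\langle\xi,g\rangle=\int_{\partial B}g^*w-\int_B\kappa.
\end{equation}
Since $\pi_1Q=0$, this does not depend on the extension. By Stokes' Theorem it depends only on the homotopy class of $g^*\xi$. Every class in $\pi_0J_n$ has a representative whose integral coordinates vanish, and for it (\ref{evalall}) is $\int w$. So (\ref{evalall}) is the isomorphism above, and Theorem 2 is proved.

\section*{References}

\begin{enumerate}
\item G. Brumfiel and J. Morgan, The Pontrjagin Dual of 3-Dimensional Spin Bordism, arXiv:1612.02860.
\item G. Brumfiel and J. Morgan, The Pontrjagin Dual of 4-Dimensional Spin Bordism, arXiv:1803.08147.
\item Z.-C. Gu and X.-G. Wen, Symmetry-protected topological orders for interacting fermions, Phys. Rev. B 90 (2014), 115141.
\item D. Gaiotto and A. Kapustin, Spin TQFTs and fermionic phases of matter, arXiv:1505.05856.
\item A. Kapustin and R. Thorngren, Fermionic SPT phases in higher dimensions and bosonization, arXiv:1701.08264.
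\item Q.-R. Wang and Z.-C. Gu, Construction and classification of symmetry protected topological phases in interacting fermion systems, arXiv:1811.00536.
\item Z. Gu, R. Luo, Y.-N. Wang and Y. Zhang, Understanding Non-Split 2-Group Symmetry: (3+1)D SymTFT, Anomaly and Bordism, arXiv:2608.08766.
\item A. Debray, W. Ye and M. Yu, An Atiyah--Hirzebruch to Adams map and the hastened Adams spectral sequence for supercohomology, arXiv:2611.24725.
\item S. Saito, Y. Tachikawa and Y. Zhang, Bosonic SPT and invertible phases and its relation to Steenrod's problem, arXiv:2607.14662.
\item G. Brumfiel, A. Medina-Mardones and J. Morgan, A Cochain Level Proof of Adem Relations in the Mod 2 Steenrod Algebra, arXiv:2006.09354.
\item R. Forman, Morse theory for cell complexes, Adv. Math. 134 (1998), 90--145.
\item R. Fox and L. Neuwirth, The braid groups, Math. Scand. 10 (1962), 119--126.
\item A. Romero and F. Sergeraert, Discrete Vector Fields and Fundamental Algebraic Topology, arXiv:1005.5685.
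\item M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek and U. Wagner, Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension, arXiv:1211.3093.
\item J. Milnor, Spin structures on manifolds, Enseign. Math. 9 (1963), 198--203.
\item H. Toda, Composition Methods in Homotopy Groups of Spheres, Ann. of Math. Studies 49, 1962.
\item A. Dold and R. Thom, Quasifaserungen und unendliche symmetrische Produkte, Ann. of Math. 67 (1958), 239--281.
\item E. H. Brown and M. Comenetz, Pontrjagin duality for generalized homology and cohomology theories, Amer. J. Math. 98 (1976), 1--27.
\end{enumerate}

\end{document}
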